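\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\widehat{\mathcal F}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the Brownian limit for squared traces\\
of Grover walks on random lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

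\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the functional central limit theorem of Nagata and
Suzuki for squared traces of the Grover walk on a random $N$-lift of a fixed
$d$-regular graph. It covers bipartite and non-bipartite bases, arbitrary
initial times, both centrings, and independence from the low-degree trace
statistics. The original hypothesis $R^4(d-1)^R/N\to0$ on the final
observation time $R$ is relaxed to $R=N^{o(1)}$, and all moments converge.
The proof works with cumulants throughout. Markov's polynomial inequality,
used as in the method of Chen, Garza-Vargas, Tropp and van Handel, carries a
fixed-length count of closed walks over to growing times. An exact
integral identity for Chebyshev polynomials gives the covariance, and one
diagram estimate gives Gaussianity, tightness and independence together.
\end{abstract}

\section{Introduction and main results}\label{sec:main}
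How much must be known about the cycles of a random lift in order to describe
the time-averaged form factor of its Grover walk? Nagata and Suzuki \cite{NS}
showed that the normalised squared traces, summed over time on a single lift,
fluctuate like Brownian motion. Their proof approximates the joint law of all
cycle counts up to the final observation time. Since these counts grow
exponentially with the length, the approximation is delicate and is
confined to logarithmic times.

We show that a count of closed walks of fixed lengths is enough.
Mixed moments of the traces are rational functions of $1/N$, of degree
proportional to the observation time. Moreover, the trace of a unitary matrix
never exceeds its dimension. These two facts force the moments to approach
their limits with an error that is polynomial in the time.

Theorem~\ref{thm:functional} is the functional limit. It contains the main
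result \cite[Theorem 1.1]{NS}. Theorem~\ref{thm:offset}, on traces at fixed
time offsets, is obtained along the way.

\paragraph{Main contributions.}
The argument rests on three estimates, each proved in under a page.
Proposition~\ref{prop:transfer} compares cumulants on the lift with those of a
Poisson model. Proposition~\ref{prop:energy} evaluates the covariance without
oscillatory integrals. Lemma~\ref{lem:diagram} bounds the cumulants of sums of
squared traces directly on the lift, for both kinds of base at once.
No result of \cite{NS} is assumed. Beyond textbook criteria for weak
convergence, we quote only the determinant formulae \eqref{eq:det}, Markov's
inequality \eqref{eq:markov}, and the product formula \eqref{eq:LS} for
cumulants.

\subsection{Model and observables}
We keep the notation of \cite{NS} where possible. The base $B=(V,E)$ is a
finite connected simple $d$-regular graph with $d\geq3$, having $n_0$ vertices
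and $m_0$ edges. Put
\[
 q=d-1,\qquad r=\frac{2\sqrt q}{d}\in(0,1),\qquad \alpha=\arccos r.
\]
The random lift $G_N$ has vertex set $V\times\{1,\ldots,N\}$. Above each base
edge lies a uniform perfect matching of the two fibres, and these matchings
are independent. For a $d$-regular graph $G$ with adjacency matrix $A_G$, the
Grover matrix and the non-backtracking matrix are indexed by arcs:
\[
 (U_G)_{e,f}=\frac2d\ind_{\{\mathrm t(f)=\mathrm o(e)\}}-\ind_{\{e=\bar f\}},
 \qquad
 (H_G)_{e,f}=\ind_{\{\mathrm t(e)=\mathrm o(f),\ f\ne\bar e\}}.
\]
Here the arc $e$ runs from $\mathrm o(e)$ to $\mathrm t(e)$, and $\bar e$ is
its reverse. Let $\mathfrak p_B=2$ if $B$ is bipartite and $\mathfrak p_B=1$
otherwise. For integers $h,s$, set
\[
 \Gamma_d(h)=\frac2\pi\int_\alpha^{\pi-\alpha}\cos(h\theta)\dd\theta,
 \qquad c_d=\Gamma_d(0),\qquad
 \eta_B(s)=1+(\mathfrak p_B-1)(-1)^s.
\]

Let $T_k$ be the Chebyshev polynomial with $T_k(\cos\theta)=\cos k\theta$.
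Write $b_j=\Tr H_B^j$, so that $b_1=b_2=0$, and let $Z_j$, $j\geq1$, be
independent Poisson variables with means $\lambda_j=b_j/(2j)$. The low modes
and their limits are
\[
 Y_{N,k}=2\Tr T_k\Bigl(\frac{A_{G_N}}{2\sqrt q}\Bigr)
       -2\,\E\Bigl[\Tr T_k\Bigl(\frac{A_{G_N}}{2\sqrt q}\Bigr)\Bigr],
 \qquad
 Y_k=2q^{-k/2}\sum_{j\mid k}j(Z_j-\lambda_j).
\]
In \cite{NS} the eigenvalues inherited from $B$ are omitted from $Y_{N,k}$.
They are deterministic, so the two definitions agree.

\subsection{Time averages on a single lift}
For a real polynomial $f$, define coefficients $a_k(f)$ by
$f(rx)=\sum_{k\geq0}a_k(f)T_k(x)$. The two centred traces of \cite{NS} are
\[
 \cA_N^0(s)=\Tr U_{G_N}^s-\E[\Tr U_{G_N}^s],\qquad
 \cA_N^*(s)=\Tr U_{G_N}^s-m_N(s),
\]
where
\begin{equation}\label{eq:centre}
\begin{aligned}
 m_N(s)={}&N(m_0-n_0)(1+(-1)^s)+2n_0Na_0(T_s)\\
 &+\sum_{k=1}^sa_k(T_s)q^{-k/2}
     \Bigl\{\sum_{j\mid k}b_j-N(m_0-n_0)(1+(-1)^k)\Bigr\}.
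\end{aligned}
\end{equation}
Given a window of $M=M_N$ times starting at $t=t_N$, a label
$\star\in\{0,*\}$ and $u\in[0,1]$, put
\[
 \cF_N^\star=\frac1M\sum_{h=0}^{M-1}\frac{\cA_N^\star(t+h)^2}{t+h},\qquad
 \cZ_N^\star(u)=\frac1{\sqrt M}\sum_{h=0}^{\lfloor Mu\rfloor-1}
    \Bigl\{\frac{\cA_N^\star(t+h)^2}{t+h}-c_d\Bigr\}.
\]
These are the statistics marked $\natural$ in \cite{NS}. We write
$\overline{\cZ}_N^\star$ for the linear interpolation of $\cZ_N^\star$ between
the points $j/M$, and $W$ for standard Brownian motion.

\begin{theorem}[Brownian limit for squared traces]\label{thm:functional}
Let $t_N,M_N$ be positive integers with
\begin{equation}\label{eq:conditions}
 M_N\longrightarrow\infty,\qquad R_N=t_N+M_N,\qquad
 \frac{\log R_N}{\log N}\longrightarrow0.
\end{equation}
Set $\sigma_B=2\sqrt{\mathfrak p_Bc_d}$. For both centrings,
\[
 \cZ_N^\star\Longrightarrow\sigma_BW\quad\text{in }D([0,1])\text{ with }J_1,
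 \qquad
 \overline{\cZ}_N^\star\Longrightarrow\sigma_BW\quad\text{in }C([0,1]).
\]
Moreover $\|\cZ_N^*-\cZ_N^0\|_\infty\to0$ in probability, so the two processes
have the same Brownian motion as their joint limit. For each fixed $L\geq3$,
the vector $(Y_{N,k})_{k=3}^L$ converges jointly with them to
$(Y_k)_{k=3}^L$, which is independent of $W$. All mixed moments of the
variables $\cZ_N^\star(u)$ and $Y_{N,k}$ converge to those of the limit.
In particular,
\[
 \sqrt{M_N}\,(\cF_N^\star-c_d)\Longrightarrow\mathcal N(0,4\mathfrak p_Bc_d).
\]
\end{theorem}

The hypothesis $R_N^4q^{R_N}/N\to0$ of \cite{NS} gives $R_N\leq\log_qN$ for
large $N$, and hence the last condition in \eqref{eq:conditions}. That
condition also admits $R_N=(\log N)^A$ for every fixed $A$.
Convergence of moments shows that $\cF_N^\star\to c_d$ in every $L^p$ with
$p<\infty$ and that $M_N\Var(\cF_N^\star)\to4\mathfrak p_Bc_d$. Such moment
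limits on the finite lift were left open in \cite[Section 11]{NS}.

\subsection{Traces at fixed offsets}
Before any averaging, the traces themselves are asymptotically Gaussian.

\begin{theorem}[Gaussian limit at fixed offsets]\label{thm:offset}
Fix integers $h_1,\ldots,h_p$. Let $t_N\to\infty$ with $\log t_N/\log N\to0$
and with $t_N\equiv\varepsilon\pmod{\mathfrak p_B}$ for a fixed $\varepsilon$.
For both centrings, $(\cA_N^\star(t_N+h_a)/\sqrt{t_N})_{a=1}^p$ converges in
law to the centred Gaussian vector with covariances
$\eta_B(\varepsilon+h_a)\Gamma_d(h_a-h_b)$. The convergence is joint with each
fixed vector of low modes, the two limits are independent, and all mixed
moments converge.
\end{theorem}

\subsection{Outline of the proof}
Put $X_s=\cA_N^0(s)/\sqrt s$. We show that the joint cumulants of these
variables are those of a Gaussian sequence with covariance
$\eta_B(s)\Gamma_d(s-s')$, up to an error with one factor $s^{-3/8}$ for each
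argument $X_s$. In the diagram expansion for a sum of $n$ consecutive squares
$X_s^2$, such errors change the $p$th cumulant by $O(n^{p/4})$. This is
negligible on the Brownian scale $n^{p/2}$. Table~\ref{tab:steps} shows which
parts of the original proof are replaced.

\begin{table}[htbp]
\centering
\small
\caption{The three steps in the two proofs of the functional limit.}
\label{tab:steps}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}p{27mm}p{71mm}p{50mm}@{}}
\hline
Step & In \cite{NS} & Here\\
\hline
From the lift to a Poisson model
 & Forcing couplings, exploration bounds, multivariate Stein factors and
   remainder estimates (Sections 3, 4, 5.1, 9.1, 9.2)
 & One exact count and Markov's inequality (Section~\ref{sec:moments})\\
Covariance
 & Oscillatory integrals and an $L^1$ estimate for $|D|e^{in\varphi}$
   (Section 6)
 & A geometric series and a pointwise kernel bound (Section~\ref{sec:energy})\\
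Functional limit
 & Rio's coupling, a Gaussian array theorem, deletion of short cycles and a
   separate bipartite argument (Sections 10.1--10.3)
 & One diagram estimate (Section~\ref{sec:functional})\\
\hline
\end{tabular}
\end{table}

\subsection{Relation to earlier work}
\paragraph{Grover traces.}
At logarithmic times, the weak limits in both theorems are due to Nagata and
Suzuki \cite{NS}, and we know of no other proof of them. From their paper we
take the representation by non-backtracking traces, the reduction of the
Poisson covariance to a Chebyshev energy, and the idea of bounding covariance
errors by products of weights. Section~\ref{sec:inputs} and
Lemma~\ref{lem:ideal} rederive what is needed of this framework.

\paragraph{The polynomial method.}
Chen, Garza-Vargas, Tropp and van Handel \cite[Section 2.2]{CGTV} combined
rationality in $1/N$, a deterministic spectral bound and Markov's inequality
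to prove strong convergence of random permutation matrices. The proof of
Proposition~\ref{prop:transfer} is their argument, applied to a product of
traces. Kim and Tao \cite{KT} use a version of the method for second and higher
moments on random hyperbolic covers. They also remark that it permits
polynomially small windows in the study of the number variance.

\paragraph{Words in permutations and cycle counts.}
The expansion in Lemma~\ref{lem:rational} goes back to Nica \cite{Nica} and to
Linial and Puder \cite{LP}; see \cite{PZ} for joint moments and \cite{GJR} for
the Poisson limit on lifts. Fluctuations of linear statistics of regular
graphs are derived from Poisson approximation in \cite{DJPP}. Lee \cite{Lee}
follows that route to a mesoscopic central limit theorem on scales larger than
$1/\log N$, with a bound on higher Poisson cumulants like the one in
Lemma~\ref{lem:ideal}.

\paragraph{Energy and quadratic forms.}
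The kernel in Section~\ref{sec:energy} is the usual covariance kernel of the
Gaussian orthogonal ensemble \cite{LyP}, and \eqref{eq:douglas} is a form of
Douglas's formula for the Dirichlet energy. The circle version of that formula
also appears in \cite{NS}. Diagram proofs of limit theorems for nonlinear and
quadratic functionals of stationary sequences are classical \cite{BM,Bri,GT}.
Lemma~\ref{lem:diagram} adapts them to errors of product form.

\paragraph{Conventions.}
We write $\kappa(\xi_1,\ldots,\xi_p)$ for the joint cumulant, and
$\kappa_p(\xi)$ when all $p$ arguments equal $\xi$. A mixed moment is the sum,
over set partitions of its arguments, of the products of the cumulants of the
blocks. Conversely, a cumulant is a fixed linear combination of the
corresponding products of moments. Constants $C$, and those implicit in
$O(\cdot)$, may depend on $B$, on $L$, and on the order of the moment or
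cumulant concerned. They never depend on $N$, $R$, the times or the test
polynomials.

\paragraph{Organisation.}
Section~\ref{sec:inputs} expresses the observables through closed walks.
Sections~\ref{sec:moments} and~\ref{sec:energy} contain the transfer and energy
estimates, which are combined in Section~\ref{sec:cumulants}.
Section~\ref{sec:functional} proves the functional limit, and
Section~\ref{sec:conclusions} comments on the range of the method.

\section{Spectral representation}\label{sec:inputs}
For a simple $d$-regular graph $G$ with $n$ vertices and $m$ edges, the
Konno--Sato formula \cite{KS} and the Ihara--Bass formula \cite{Bass} state that
\begin{equation}\label{eq:det}
\begin{aligned}
 \det(I-zU_G)&=(1-z^2)^{m-n}\det\bigl((1+z^2)I-(2z/d)A_G\bigr),\\
 \det(I-zH_G)&=(1-z^2)^{m-n}\det\bigl((1+qz^2)I-zA_G\bigr).
\end{aligned}
\end{equation}
Both factor over components, so $G$ may be disconnected. Taking logarithms and
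using $-\log(1-2xz+z^2)=2\sum_{k\geq1}T_k(x)z^k/k$, we find for $s,k\geq1$ that
\begin{align}
 \Tr U_G^s&=2\Tr T_s(A_G/d)+(m-n)(1+(-1)^s),\label{eq:traceU}\\
 \Tr H_G^k&=2q^{k/2}\Tr T_k\bigl(A_G/(2\sqrt q)\bigr)+(m-n)(1+(-1)^k).
 \label{eq:traceH}
\end{align}

Define the walk counts and their Poisson counterparts by
\[
 W_{N,k}=\Tr H_{G_N}^k,\qquad W_{\infty,k}=\sum_{j\mid k}2jZ_j.
\]
For a polynomial $f$, and for $N$ finite or infinite, put
\[
 S_N(f)=\sum_{k\geq1}a_k(f)q^{-k/2}W_{N,k}.
\]
Let $\cP_R$ consist of the real polynomials of degree at most $R$ with
$|f|\leq1$ on $[-1,1]$. It contains $T_s$ for $s\leq R$. The polynomial
$\varphi_k(x)=T_k(x/r)$ is $T_k(1/r)$ times an element of $\cP_k$.

\begin{lemma}[Representation and deterministic bound]\label{lem:representation}
If $f\in\cP_R$, then $|a_k(f)|\leq2$ for all $k$, and $|S_N(f)|\leq CN$ on
every $N$-lift. Furthermore,
\begin{equation}\label{eq:representation}
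\begin{aligned}
 \cA_N^0(s)&=S_N(T_s)-\E[S_N(T_s)],&\quad
 Y_{N,k}&=S_N(\varphi_k)-\E[S_N(\varphi_k)],\\
 \cA_N^*(s)&=S_N(T_s)-\E[S_\infty(T_s)],&\quad
 Y_k&=S_\infty(\varphi_k)-\E[S_\infty(\varphi_k)].
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The numbers $a_k(f)$ are the cosine coefficients of $f(r\cos\theta)$, so they
are at most $2$ in absolute value. By \eqref{eq:traceH},
\[
 S_N(f)=2\Tr f(A_{G_N}/d)-2n_0Na_0(f)
       +N(m_0-n_0)\sum_{k\geq1}a_k(f)q^{-k/2}(1+(-1)^k).
\]
Each of the three terms is $O(N)$, because $A_{G_N}/d$ has its spectrum in
$[-1,1]$ and $q\geq2$. The same identity, together with \eqref{eq:traceU},
\eqref{eq:centre} and $\E[W_{\infty,k}]=\sum_{j\mid k}b_j$, gives
\eqref{eq:representation}.
\end{proof}

We also apply \eqref{eq:traceH} to the base. An eigenvalue $\mu$ of $A_B$
contributes to $b_j$ the sum of the $j$th powers of the roots of $z^2-\mu z+q$.
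The eigenvalue $d$ is simple, with roots $q$ and $1$. The eigenvalue $-d$ occurs
exactly when $B$ is bipartite; it is then simple, with roots $-q$ and $-1$.
For $|\mu|<d$ both roots have modulus less than $q$. Hence, for some
$\vartheta\in(0,1)$,
\begin{equation}\label{eq:perron}
 b_jq^{-j}=\eta_B(j)+O(\vartheta^j).
\end{equation}

\section{Closed-walk moments and transfer to growing times}\label{sec:moments}
\subsection{An exact count}
Write $(N)_\nu=N(N-1)\cdots(N-\nu+1)$ and
$g_n(z)=\prod_{j=0}^{n-1}(1-jz)^{m_0}$.

\begin{lemma}[Rational mixed moments]\label{lem:rational}
Let $k_1,\ldots,k_p\geq1$ have sum at most $n$. There is a polynomial $P$ of
degree at most $(m_0+1)n$ such that
\[
 \E\Bigl[\prod_{i=1}^pW_{N,k_i}\Bigr]=\frac{P(1/N)}{g_n(1/N)}
 \quad\text{for all }N\geq n,\qquad
 P(0)=\E\Bigl[\prod_{i=1}^pW_{\infty,k_i}\Bigr].
\]
\end{lemma}
\begin{proof}
In this proof a \emph{walk} is rooted, oriented, closed and cyclically
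non-backtracking. The product $\prod_iW_{N,k_i}$ counts tuples of walks in
$G_N$ with lengths $k_1,\ldots,k_p$. The \emph{shape} of a tuple consists of its
projection to $B$ and the partition of its vertex positions that records which
of them coincide in the lift. We sum over the finitely many shapes that occur
in some lift of $B$.

\emph{Rationality.}
A shape determines the graph $\Sigma$ traced out by the walks, together with
its map to $B$. Let $\Sigma$ have $\nu_v$ vertices above $v\in V$ and $\nu_e$
edges above $e\in E$. The edges above $e$ form a matching. The vertices of
$\Sigma$ can be placed injectively in their fibres in $\prod_v(N)_{\nu_v}$ ways,
and each placement is present in $G_N$ with probability
$\prod_e1/(N)_{\nu_e}$. Thus, with $z=1/N$,
\[
 \E\Bigl[\prod_iW_{N,k_i}\Bigr]
 =\sum_{\text{shapes}}
  \frac{z^{|E(\Sigma)|-|V(\Sigma)|}\prod_v\prod_{0\leq j<\nu_v}(1-jz)}
       {\prod_e\prod_{0\leq j<\nu_e}(1-jz)}.
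\]
Since the walks never backtrack, all degrees in $\Sigma$ are at least two.
Therefore $|V(\Sigma)|\leq|E(\Sigma)|\leq n$. Every numerator is a polynomial
of degree at most $n$, and every denominator divides $g_n$. This defines $P$
and bounds its degree.

\emph{The constant term.}
The value $P(0)$ counts the shapes with $|E(\Sigma)|=|V(\Sigma)|$, that is,
those for which $\Sigma$ is a disjoint union of cycles. Group the walks by
component, and suppose that those indexed by $A\subseteq\{1,\ldots,p\}$ lie on
one cycle, of length $j$. Each winds round it in a constant direction, so
$j\mid k_i$ for $i\in A$. The first $j$ steps of the first of these walks
project to one of the $b_j$ walks of length $j$ in $B$. Every other walk has
$2j$ choices of root and direction. Distinct choices give distinct shapes.
All of them occur in some lift, because the edges above each base edge form a
matching, which can be completed. Hence
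\[
 P(0)=\sum_\pi\prod_{A\in\pi}\
      \sum_{j:\ j\mid k_i\text{ for all }i\in A}\lambda_j(2j)^{|A|},
\]
where $\pi$ runs over the partitions of $\{1,\ldots,p\}$. The $Z_j$ are
independent and every cumulant of $Z_j$ equals $\lambda_j$. The inner sum is
therefore $\kappa(W_{\infty,k_i}:i\in A)$, and $P(0)$ is the stated moment.
\end{proof}

\subsection{Interpolation in the number of sheets}
A.~A.~Markov's inequality \cite[Chapter 3]{Cheney} states that a real
polynomial $h$ of degree at most $D$ satisfies
\begin{equation}\label{eq:markov}
 \max_{[0,\delta]}|h'|\leq\frac{2D^2}{\delta}\max_{[0,\delta]}|h|
 \qquad(\delta>0).
\end{equation}
We use it in the manner of \cite{CGTV}.

\begin{proposition}[Cumulant transfer]\label{prop:transfer}
Fix $p\geq1$. For integers $R\geq1$ and $N\geq CR^4$, and all
$f_1,\ldots,f_p\in\cP_R$,
\[
 \bigl|\kappa(S_N(f_1),\ldots,S_N(f_p))
      -\kappa(S_\infty(f_1),\ldots,S_\infty(f_p))\bigr|
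 \leq C\frac{R^{4p+4}}N.
\]
\end{proposition}
\begin{proof}
Put $n=pR$, $D=(m_0+2)n$ and $\delta=1/(2D^2)$. By Lemma~\ref{lem:rational}
and multilinearity, there is a polynomial $P$ of degree at most $(m_0+1)n$ with
\[
 \E\Bigl[\prod_iS_N(f_i)\Bigr]=\frac{P(1/N)}{g_n(1/N)}\quad(N\geq n),\qquad
 \E\Bigl[\prod_iS_\infty(f_i)\Bigr]=P(0).
\]
The polynomial $h(z)=z^pP(z)$ has degree at most $D$. Since $0<g_n(1/N)\leq1$,
Lemma~\ref{lem:representation} gives $|h(1/N)|\leq C$ for all $N\geq n$.

Let $\|\cdot\|$ be the maximum norm on $[0,\delta]$. Every point of
$(0,\delta]$ lies within $\delta^2/2$ of some $1/N$ with $N\geq1/\delta$, and
\eqref{eq:markov} reads $\|h'\|\leq\delta^{-2}\|h\|$. Thus
$\|h\|\leq C+\|h\|/2$, and so $\|h\|\leq2C$. Iterating \eqref{eq:markov} gives
$\|h^{(j)}\|\leq CR^{4j}$ for $j\leq p+1$. Now $h$ vanishes to order at least
$p$ at zero, and $h^{(p)}(0)=p!\,P(0)$. Taylor's theorem yields
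\[
 |P(0)|\leq CR^{4p},\qquad
 |P(z)-P(0)|\leq CR^{4p+4}z\quad(0<z\leq\delta).
\]
On the same range, $0\leq1-g_n(z)\leq m_0n^2z/2\leq1/4$. For $N\geq2D^2$ we
conclude that
\[
 \Bigl|\E\Bigl[\prod_iS_N(f_i)\Bigr]-\E\Bigl[\prod_iS_\infty(f_i)\Bigr]\Bigr|
 \leq C\frac{R^{4p+4}}N,
\]
and that both moments are $O(R^{4p})$. These bounds apply to every subfamily
of the $f_i$, with its size in place of $p$. Express the cumulants through
products of moments and replace the factors one at a time.
\end{proof}

\section{The Chebyshev energy by comparison of kernels}\label{sec:energy}
We first record that
\begin{equation}\label{eq:gamma}
 \Gamma_d(h)=0\ \text{ for odd }h,\qquad |h\Gamma_d(h)|\leq\frac4\pi,\qquad
 \sum_{h\in\mathbb Z}\Gamma_d(h)^2=2c_d.
\end{equation}
The first two facts follow by integration. The third is Parseval's identity
for the function $2\cdot\ind_{\{\alpha\leq|\theta|\leq\pi-\alpha\}}$ on
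$[-\pi,\pi]$, whose Fourier coefficients are $\Gamma_d(h)$.

For $0<\rho\leq1$ and distinct $x,y\in(-\rho,\rho)$, define
\begin{align*}
 K_\rho(x,y)&=\frac{\rho^2-xy}{(x-y)^2\sqrt{(\rho^2-x^2)(\rho^2-y^2)}},\\
 F_{s,s'}(x,y)&=\{T_s(x)-T_s(y)\}\{T_{s'}(x)-T_{s'}(y)\}.
\end{align*}

\begin{lemma}[Exact energy density]\label{lem:density}
For integers $s,s'\geq0$ and $x=\cos\theta$ with $0<\theta<\pi$,
\[
 \sin\theta\int_{-1}^1F_{s,s'}(x,y)K_1(x,y)\dd y
 =\pi\min(s,s')\cos((s-s')\theta).
\]
\end{lemma}
\begin{proof}
Put $y=\cos\psi$, $z=e^{i\theta}$ and $\zeta=e^{i\psi}$. Since
$(1-xy)/(x-y)^2=|z-\zeta|^{-2}+|z-\bar\zeta|^{-2}$, the left side equals
\[
 \int_{-\pi}^\pi
   \frac{\re(z^s-\zeta^s)\re(z^{s'}-\zeta^{s'})}{|z-\zeta|^2}\dd\psi
 =\frac12\re\int_{-\pi}^\pi
   \bigl(\Phi_s\overline{\Phi_{s'}}-z\zeta\,\Phi_s\Phi_{s'}\bigr)\dd\psi.
\]
Here $\Phi_s=(z^s-\zeta^s)/(z-\zeta)=\sum_{0\leq j<s}z^{s-1-j}\zeta^j$, and we
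used $(z-\zeta)^2=-z\zeta|z-\zeta|^2$. As a Laurent polynomial in $\zeta$, the
first product has constant term $\min(s,s')z^{s-s'}$. The second has no
constant term.
\end{proof}

Integrated over all angles, this identity represents the energy. Integrated
over $[\alpha,\pi-\alpha]$, it gives the main term.

\begin{proposition}[Bilinear energy]\label{prop:energy}
For all integers $s,s'\geq1$,
\[
 2\sum_{k\geq1}k\,a_k(T_s)a_k(T_{s'})
   =\sqrt{ss'}\,\Gamma_d(s-s')+O\bigl((ss')^{1/8}\bigr).
\]
\end{proposition}
\begin{proof}
Write $F=F_{s,s'}$. Lemma~\ref{lem:density} gives
$\iint_{(-1,1)^2}F_{k,l}K_1=\pi^2k\ind_{\{k=l\}}$. Expand $T_s(rx)$ and
$T_{s'}(rx)$ in Chebyshev polynomials and use $r^2K_r(rx,ry)=K_1(x,y)$ to obtain
\begin{equation}\label{eq:douglas}
 \int_{-r}^r\int_{-r}^rFK_r\dd y\dd x=\pi^2\sum_{k\geq1}k\,a_k(T_s)a_k(T_{s'}).
\end{equation}
The same lemma gives
\begin{equation}\label{eq:band}
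 \int_{-r}^r\int_{-1}^1FK_1\dd y\dd x=\frac{\pi^2}2\min(s,s')\,\Gamma_d(s-s').
\end{equation}
By \eqref{eq:gamma} and $0\leq\sqrt{ss'}-\min(s,s')\leq|s-s'|$, replacing the
minimum by $\sqrt{ss'}$ costs $O(1)$. It remains to compare the left sides of
\eqref{eq:douglas} and \eqref{eq:band}.

For $|x|\leq r$ and $|y|\leq1$ we have $|\arccos x-\arccos y|\leq C|x-y|$.
Thus $|T_s(x)-T_s(y)|\leq\min(2,Cs|x-y|)\leq C(s|x-y|)^{1/8}$, and
\begin{equation}\label{eq:holder}
 |F(x,y)|\leq C(ss')^{1/8}|x-y|^{1/4}.
\end{equation}

\emph{Outside the square.}
For $|x|<r<|y|<1$, we have $K_1\leq C|x-y|^{-2}(1-y^2)^{-1/2}$. Integrating
first in $x$ bounds this part of \eqref{eq:band} by
\[
 C(ss')^{1/8}\int_r^1(y-r)^{-3/4}(1-y^2)^{-1/2}\dd y\leq C(ss')^{1/8}.
\]

\emph{Inside the square.}
The identity $(\rho^2-xy)^2=(\rho^2-x^2)(\rho^2-y^2)+\rho^2(x-y)^2$ shows that
\[
 K_\rho(x,y)=\frac{\sqrt{1+\tau_\rho}}{(x-y)^2},\qquad
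 \tau_\rho=\frac{\rho^2(x-y)^2}{(\rho^2-x^2)(\rho^2-y^2)}.
\]
For $|x|,|y|<r$, both $\tau_r$ and $\tau_1$ lie between $0$ and
$\tau=(x-y)^2/\{(r^2-x^2)(r^2-y^2)\}$. Since
$\sqrt{1+\tau}-1\leq\min(\tau,\sqrt\tau)\leq\tau^{7/8}$,
\[
 |K_r-K_1|\leq|x-y|^{-1/4}(r^2-x^2)^{-7/8}(r^2-y^2)^{-7/8}.
\]
On multiplying by \eqref{eq:holder}, the powers of $|x-y|$ cancel and the
remaining factors are integrable. The contribution is again $O((ss')^{1/8})$.
\end{proof}

\section{Cumulants of the trace field}\label{sec:cumulants}
\subsection{The Poisson model}
\begin{lemma}[Limiting cumulants]\label{lem:ideal}
Uniformly in $R$ and in $f_1,\ldots,f_p\in\cP_R$,
\begin{align*}
 \Cov(S_\infty(f_1),S_\infty(f_2))
     &=2\sum_{j\geq1}j\,\eta_B(j)a_j(f_1)a_j(f_2)+O(1),\\
 \kappa(S_\infty(f_1),\ldots,S_\infty(f_p))&=O(1)\qquad(p\geq3).
\end{align*}
\end{lemma}
\begin{proof}
We have $S_\infty(f)=\sum_j\beta_j(f)Z_j$, where, because $|a_k(f)|\leq2$,
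\[
 \beta_j(f)=2j\sum_{m\geq1}a_{mj}(f)q^{-mj/2}
           =2jq^{-j/2}\{a_j(f)+O(q^{-j/2})\}.
\]
The cumulant of order $p$ equals $\sum_j\lambda_j\prod_i\beta_j(f_i)$. For
$p\geq3$, \eqref{eq:perron} bounds it by
$C\sum_jj^{p-1}q^{j-pj/2}<\infty$. For $p=2$, it is
$\sum_j2jb_jq^{-j}\{a_j(f_1)a_j(f_2)+O(q^{-j/2})\}$. Substituting
\eqref{eq:perron} leaves a summable error.
\end{proof}

\subsection{The finite lift}
For $s,s'\geq1$, put
\[
 X_s=\frac{\cA_N^0(s)}{\sqrt s},\qquad w_s=s^{-3/8},\qquad
 J(s,s')=\eta_B(s)\Gamma_d(s-s').
\]
The kernel $J$ is symmetric, since $\Gamma_d$ is even and vanishes at odd
arguments.

\begin{proposition}[Product bounds for cumulants]\label{prop:cumulants}
Suppose that $\log R_N/\log N\to0$, and fix $L$ and $p$. For all large $N$,
\begin{equation}\label{eq:covariance}
 \Cov(X_s,X_{s'})=J(s,s')+O(w_sw_{s'})\qquad(s,s'\leq R_N).
\end{equation}
Every other cumulant of order at most $p$ in the variables $X_s$, $s\leq R_N$,
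and $Y_{N,k}$, $3\leq k\leq L$, satisfies
\begin{equation}\label{eq:higher}
 \kappa(X_{s_1},\ldots,X_{s_l},Y_{N,k_1},\ldots,Y_{N,k_m})
   =O(w_{s_1}\cdots w_{s_l}).
\end{equation}
\end{proposition}
\begin{proof}
The first cumulants vanish. Those of higher order are unaffected by centring.
By \eqref{eq:representation} and Proposition~\ref{prop:transfer}, the cumulants
of the variables $\cA_N^0(s)$ and $Y_{N,k}$ therefore differ from those of
$S_\infty(T_s)$ and $S_\infty(\varphi_k)$ by $O(R_N^{4p+4}/N)=o(1)$.

Now apply Lemma~\ref{lem:ideal}. Cumulants of order at least three are $O(1)$.
So are covariances involving a low mode, because
$a_j(\varphi_k)=\ind_{\{j=k\}}$. Dividing by $\prod_i\sqrt{s_i}$ gives
\eqref{eq:higher}. Finally, $T_s$ has the parity of $s$, so $a_j(T_s)=0$ unless
$j\equiv s\pmod2$. In the covariance of $S_\infty(T_s)$ and $S_\infty(T_{s'})$
we may thus replace $\eta_B(j)$ by $\eta_B(s)$.
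Proposition~\ref{prop:energy} then gives \eqref{eq:covariance}.
\end{proof}

The two centrings differ by a deterministic number $\epsilon_s$. By
\eqref{eq:representation} and Proposition~\ref{prop:transfer} with $p=1$,
\begin{equation}\label{eq:shift}
 \epsilon_s=\cA_N^*(s)-\cA_N^0(s)=O(R_N^8/N)\qquad(s\leq R_N).
\end{equation}

We shall use the method of moments \cite[Section 30]{BilPM} in the following
form. Suppose that all joint cumulants of a sequence of random vectors converge
to those of a vector whose moment generating function is finite everywhere.
Then the laws and all mixed moments converge. This applies when the limit
consists of a Gaussian vector and an independent copy of $(Y_k)_{k=3}^L$.
The cumulants involving only low modes converge to those of the $Y_k$ by
Proposition~\ref{prop:transfer} with $R=L$.

\begin{proof}[Proof of Theorem~\ref{thm:offset}]
Apply Proposition~\ref{prop:cumulants} with $R_N=t_N+\max_a|h_a|$. The weights
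$w_{t_N+h_a}$ tend to zero. Hence the covariances of the $X_{t_N+h_a}$ have the
stated limits, and every other cumulant involving one of these variables tends
to zero. The method of moments, $(t_N+h_a)/t_N\to1$ and \eqref{eq:shift}
complete the proof.
\end{proof}

\section{Functional limit for squared traces}\label{sec:functional}
Assume \eqref{eq:conditions} throughout this section.

\subsection{A diagram estimate}
The Leonov--Shiryaev formula \cite{LS}, \cite[Theorem 2.3.2]{Bri} computes
cumulants of products. Let a finite index set be partitioned into groups
$D_1,\ldots,D_l$, and let the variables $\xi_i$ have all moments. Then
\begin{equation}\label{eq:LS}
 \kappa\Bigl(\prod_{i\in D_1}\xi_i,\ldots,\prod_{i\in D_l}\xi_i\Bigr)
 =\sum_{\pi\text{ connected}}\ \prod_{A\in\pi}\kappa(\xi_i:i\in A).
\end{equation}
A partition $\pi$ of the index set is \emph{connected} if no nonempty proper
union of groups is a union of blocks of $\pi$.

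\begin{lemma}[Cumulants of sums of squares]\label{lem:diagram}
Fix $p\geq1$, $m\geq0$ and $k_1,\ldots,k_m\in\{3,\ldots,L\}$. Let
$I\subseteq\{1,\ldots,R_N\}$ consist of $n\geq1$ consecutive times, and let
$Q=\sum_{s\in I}\omega_sX_s^2$ with $\omega_s\in[-1,1]$. Put
$J_\omega=(\omega_sJ(s,s'))_{s,s'\in I}$. For all large $N$, uniformly in $I$
and $\omega$,
\begin{equation}\label{eq:diagram}
 \kappa(\underbrace{Q,\ldots,Q}_{p},Y_{N,k_1},\ldots,Y_{N,k_m})
 =\ind_{\{m=0\}}2^{p-1}(p-1)!\,\Tr J_\omega^p+O(n^{p/4}).
\end{equation}
For $p\geq2$, moreover, $\Tr J_\omega^p=O(n^{p/4+1/2})$.
\end{lemma}
\begin{proof}
Let $w=(w_s)_{s\in I}$ and $\widetilde J=(|J(s,s')|)_{s,s'\in I}$. By
\eqref{eq:gamma}, $|J(s,s')|\leq C/(1+|s-s'|)$, so the symmetric matrix
$\widetilde J$ has row sums $O(\log 2n)$. The Euclidean, operator and Frobenius
norms therefore satisfy
\begin{equation}\label{eq:norms}
 \|w\|_2^2\leq\sum_{j=1}^nj^{-3/4}\leq4n^{1/4},\qquad
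 \|\widetilde J\|_{\op}\leq Cn^{1/4},\qquad \|\widetilde J\|_F^2\leq Cn.
\end{equation}
The last assertion follows from
$|\Tr J_\omega^p|\leq\Tr\widetilde J^{\,p}
\leq\|\widetilde J\|_F^2\|\widetilde J\|_{\op}^{p-2}$.

By multilinearity, the cumulant in \eqref{eq:diagram} equals
\[
 \sum_{s_1,\ldots,s_p\in I}\omega_{s_1}\cdots\omega_{s_p}\,
   \kappa(X_{s_1}^2,\ldots,X_{s_p}^2,Y_{N,k_1},\ldots,Y_{N,k_m}).
\]
Apply \eqref{eq:LS}, with two slots for each square and one for each low mode.
Whenever a block consists of exactly two $X$-slots, split its covariance by
\eqref{eq:covariance} into $J$ and an error. Multiply out, and call a block a
\emph{link} if its factor is $J$. This gives boundedly many terms, each
specified by a connected partition and a set of links. The links are the edges
of a multigraph on $\{1,\ldots,p\}$ with all degrees at most two.

\emph{Terms containing a cycle.}
The slots on a cycle, which may be a loop or a double edge, form a union of
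groups and also a union of blocks. Connectedness forces $m=0$, and the cycle
passes through all $p$ vertices. There are $2^{p-1}(p-1)!$ such pairings of
the slots. After summation over the times, each gives $\Tr J_\omega^p$.

\emph{Terms consisting of paths.}
Otherwise every component is a path, possibly a single vertex. Each path has
exactly two slots outside the links, one at each end. By
Proposition~\ref{prop:cumulants}, the product of the factors other than links
is bounded by $C$ times the product of the weights $w_{s_i}$ over these end
slots. The resulting bound on the sum over times factorises over the paths.
By \eqref{eq:norms}, a path with $l$ vertices contributes at most
\[
 w^{\mathsf T}\widetilde J^{\,l-1}w\leq Cn^{l/4}.
\]
The paths have $p$ vertices in total, so the term is $O(n^{p/4})$.
\end{proof}

\subsection{Convergence to Brownian motion}
\begin{proof}[Proof of Theorem~\ref{thm:functional}]
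We begin with the centring $\star=0$. For $I$ as in Lemma~\ref{lem:diagram},
put $Q_I=\sum_{s\in I}(X_s^2-c_d)$. Since $J(s,s)=c_d\eta_B(s)$ and
$|\sum_{s\in I}(\eta_B(s)-1)|\leq1$, the lemma gives
\begin{equation}\label{eq:increments}
 \E[Q_I]=O(n^{1/4}),\qquad \kappa_p(Q_I)=O(n^{p/4+1/2})\quad(p\geq2).
\end{equation}

\emph{Finite-dimensional convergence.}
Fix a finite linear combination $\xi_N=\sum_i\gamma_i\cZ_N^0(u_i)$, scaled so
that $\sum_i|\gamma_i|\leq1$. Then
\[
 \xi_N=\frac1{\sqrt M}\sum_s\omega_s(X_s^2-c_d),\qquad
 \omega_s=\sum_i\gamma_i\ind_{\{t\leq s<t+\lfloor Mu_i\rfloor\}}.
\]
Its mean is $O(M^{-1/4})$ by \eqref{eq:increments}. Apply
Lemma~\ref{lem:diagram} to the whole window. For $p\geq3$ it gives
$\kappa_p(\xi_N)=O(M^{1/2-p/4})\to0$. A cumulant of $p\geq1$ copies of $\xi_N$
and at least one low mode is $O(M^{-p/4})\to0$. For the variance it gives
\[
 \Var(\xi_N)=2\sum_{h\in\mathbb Z}\Gamma_d(h)^2\,
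     \frac1M\sum_s\omega_s\omega_{s+h}\eta_B(s)^2+O(M^{-1/2}).
\]
The sequence $\eta_B(s)^2$ has average $\mathfrak p_B$ over any two consecutive
times. For fixed $h$, the inner average therefore tends to
$\mathfrak p_B\sum_{i,j}\gamma_i\gamma_j\min(u_i,u_j)$, and it is always at most
$4$ in absolute value. Dominated convergence and \eqref{eq:gamma} yield
\[
 \Var(\xi_N)\longrightarrow4\mathfrak p_Bc_d\sum_{i,j}\gamma_i\gamma_j\min(u_i,u_j)
   =\Var\Bigl(\sum_i\gamma_i\sigma_BW(u_i)\Bigr).
\]
As the $\gamma_i$ are arbitrary, all joint cumulants of the variables
$\cZ_N^0(u_i)$ and $Y_{N,k}$ converge to those of $\sigma_BW(u_i)$ and $Y_k$,
with $W$ independent of the $Y_k$. The method of moments gives convergence of
the joint laws and of all mixed moments.

\emph{Tightness.}
By \eqref{eq:increments}, $\kappa_p(Q_I)=O(n^{p/2})$ for $1\leq p\leq4$, so
$\E[Q_I^4]\leq Cn^2$. Hence, for large $N$,
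\begin{equation}\label{eq:tightness}
 \E\bigl[|\overline{\cZ}_N^0(v)-\overline{\cZ}_N^0(u)|^4\bigr]\leq C|v-u|^2
\end{equation}
whenever $u$ and $v$ are multiples of $1/M$. By linearity,
\eqref{eq:tightness} also holds within one grid interval. A general increment
is a sum of at most three increments of these kinds, so it holds for all $u,v$.
Kolmogorov's criterion \cite[Theorem 12.3]{BilC} shows that
$\overline{\cZ}_N^0$ is tight in $C([0,1])$. Summing the fourth moments of the
$M$ jumps gives
\[
 \E\bigl[\|\cZ_N^0-\overline{\cZ}_N^0\|_\infty^4\bigr]\leq C/M.
\]
Thus $\overline{\cZ}_N^0$ and $\cZ_N^0$ converge to $\sigma_BW$ in their
respective spaces, jointly with the low modes.

\emph{The explicit centring.}
The variables $X_s$, $s\leq R_N$, have bounded cumulants of each fixed order by
Proposition~\ref{prop:cumulants}, and hence bounded moments. Also
\[
 \|\cZ_N^*-\cZ_N^0\|_\infty
 \leq\frac1{\sqrt M}\sum_{s=t}^{t+M-1}\bigl(2|\epsilon_s||X_s|+\epsilon_s^2\bigr).
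\]
By \eqref{eq:shift}, the right side is $O(\sqrt M\,R_N^8/N)=o(1)$ in every
$L^p$ with $p<\infty$. The same bound holds for the interpolations. All the
conclusions therefore extend to $\star=*$, with the same limiting path.
The scalar limit is the case $u=1$.
\end{proof}

\section{Conclusions and scope}\label{sec:conclusions}
The Brownian limit needs only the leading term of a fixed-length count of
closed walks. Exponential losses in $R$ are avoided because the polynomial
method is applied to the whole statistic $S_N(T_s)$, which is $O(N)$ on every
lift. The individual counts $W_{N,k}$ are never estimated.

\paragraph{Time scale.}
Each fixed cumulant is controlled up to a power of $N$. For example,
Propositions~\ref{prop:transfer} and~\ref{prop:energy} and
Lemma~\ref{lem:ideal} give
\[
 \Var(\Tr U_{G_N}^s)=c_d\,\eta_B(s)\,s+O\bigl(s^{1/4}+s^{12}/N\bigr)
 \qquad(N\geq Cs^4),
\]
so the linear law for the connected form factor holds when $s\to\infty$ and
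$s=o(N^{1/11})$. The exponent deteriorates with the order of the cumulant.
This is why Theorem~\ref{thm:functional} assumes $R_N=N^{o(1)}$; we do not
claim the functional limit on polynomial windows.

\paragraph{Estimates not recovered.}
The total-variation bound for cycle counts and the bounded energy remainder in
\cite{NS} are of interest in their own right. The present argument bypasses
both and does not reprove them.

\end{document}
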